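\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oF}{\overline{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
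\title{Exact base sizes of quasisimple linear groups of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a finite vector space of characteristic $p$, and let $G\leq\GaL(V)$ be an almost quasisimple group whose layer is absolutely irreducible and covers $\PSL_n(q)$, where $q$ is a power of $p$. Lee proved that $G$ has a regular orbit unless $V$ belongs to a short list, and bounded the base size for the modules on that list. We determine the base size exactly for all $n\geq5$, apart from the non-quasisimple groups acting on the single module $\wedge^3\F_q^9$. For all $n\geq2$ we also classify the groups of base size greater than $3$ on modules other than the natural one.
\end{abstract}
\maketitle

\section{Introduction}

An orbit of a permutation group $G$ is \emph{regular} if its points have trivial stabiliser. For groups acting on a finite vector space $V$, the existence of such an orbit has consequences elsewhere in group theory. It was central to the solution of the $k(GV)$-problem, for which Goodwin \cite{Go} and K\"ohler and Pahlings \cite{KP} treated the groups of order coprime to $|V|$ with an irreducible quasisimple normal subgroup.

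More generally, a \emph{base} for $G$ is a set of vectors fixed pointwise only by the identity, and the \emph{base size} $b(G)$ is the least size of a base. The affine group $VG$ has base size $b(G)+1$. Finding $b(G)$ for irreducible $G$ is therefore the affine case of the problem of finding the base sizes of the primitive groups.

We call $G$ \emph{almost quasisimple} if its layer $E(G)$ is quasisimple and its quotient by the Fitting subgroup is almost simple. Regular orbits of such groups are studied in \cite{FOS} for alternating groups, in \cite{FMOW} for sporadic groups, and in \cite{Lee1} for groups of Lie type in cross characteristic. Lee and Liebeck \cite{LL} proved that $b(G)\leq6$ for linear $G$ with $E(G)$ absolutely irreducible, away from natural modules. For simple algebraic groups, generic stabilisers were determined by Guralnick and Lawther \cite{GL}; see also Garibaldi and Guralnick \cite{GG}.

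The work closest to ours is Lee's theorem \cite[Theorem 1.1]{Lee2} on covers of $\PSL_n(q)$ in defining characteristic. It lists the modules on which $G$ may fail to have a regular orbit. For many of these it gives only a range for $b(G)$, and the range often leaves the existence of a regular orbit undecided. Four of the families concerned have unbounded rank. We replace the ranges by exact values for $n\geq5$, with one exception.

Two modules for $E(G)$ are \emph{quasiequivalent} if they differ by an automorphism of $E(G)$. Our main result is the following.

\begin{theorem}\label{main}
Let $q=p^e$, let $V$ be a finite vector space over $K=\F_{q^k}$, and let $G\leq\GaL(V)$ be almost quasisimple with $E(G)/Z(E(G))\cong\PSL_n(q)$ and $n\geq5$. Assume that $V$ is an absolutely irreducible $E(G)$-module of highest weight $\lambda$, taken up to quasiequivalence. If $(\lambda,k,n)=(\lambda_3,1,9)$, assume also that $G=E(G)$. Then $b(G)$ has the value shown in Table \ref{tab} if $(\lambda,k,n)$ occurs there, and $b(G)=1$ otherwise.
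\end{theorem}

\begin{table}[!htbp]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lllll@{}}
\toprule
$\lambda$ & $k$ & $n$ & $b(G)$ & Range in \cite{Lee2}\\
\midrule
$\lambda_1$ & $\geq1$ & $\geq5$ & $\lceil n/k\rceil+\delta_1$ & $\leq\lceil n/k\rceil+1$\\
$2\lambda_1$, $p\geq3$ & $1$ & $\geq5$ & $2$ & $[2,3]$\\
 & $2$ & $\geq5$ & $1+\delta_2$ & $[1,2]$\\
$(p^{e/2}+1)\lambda_1$ & $1/2$ & $\geq5$ & $3$ & $[2,3]$\\
$\lambda_2$ & $1$ & $5$ & $3$ & $[3,4]$\\
 & $3$ & $5$ & $1$ & $[1,2]$\\
 & $1$ & $6$ & $3+\delta_3$ & $[3,4]$\\
 & $3$ & $6$ & $1+\delta_3$ & $[1,2]$\\
$\lambda_3$ & $1$ & $6$ & $3$ & $[2,4]$\\
 & $2$ & $6$ & $2$ & $[1,2]$\\
 & $3$ & $6$ & $1$ & $[1,2]$\\
$\lambda_4$ & $1$ & $8$ & $1$ & $[1,2]$\\
\midrule
$\lambda_2$ & $1$ & $\geq7$ & $3$ & \\
 & $2$ & $\geq5$ & $2$ & \\
$\lambda_3$ & $1$ & $7,8$ & $2$ & \\
$\lambda_1+\lambda_{n-1}$ & $1$ & $\geq5$ & $2$ & \\
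$(p^a+1)\lambda_1$, $\lambda_1+p^a\lambda_{n-1}$ $(0<a<e)$ & $1$ & $\geq5$ & $2$ & \\
\bottomrule
\end{tabular}
\medskip
\caption{Base sizes for $n\geq5$. The lower section is due to Lee.\label{tab}}
\end{table}

For $\lambda\in\{\lambda_1,2\lambda_1,\lambda_2\}$, each element of the normaliser $N$ of $E(G)$ in $\GaL(V)$ is a map $v\mapsto a\,(g\cdot v^\sigma)$ with $a\in K^\times$, $g\in\GL_n(q)$ and $\sigma\in\Aut(K)$. We denote this map by $(a,g,\sigma)$. The numbers $\delta_i\in\{0,1\}$ in the table are defined as follows.

\begin{enumerate}
\item Let $\pi(a,g,\sigma)\in\GaL_1(K)$ be the map $t\mapsto a^{1+q+\dots+q^{n-1}}\det(g)\,t^\sigma$. Put
\[
\Omega=\{t\in K^\times\mid t^q=(-1)^{n-n/k}t\}\ \text{ if }k\mid n,\qquad \Omega=K^\times\ \text{ if }k=n+1.
\]
For these $k$, we set $\delta_1=1$ if $G\cap\ker\pi\neq E(G)$, or if there is a $\sigma\in\Aut(K)$ of prime order such that $\pi(G)$ contains $t\mapsto u(t/u)^\sigma$ for every $u\in\Omega$. In all other cases $\delta_1=0$.
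\item Let $\nu\in\F_q$ be a non-square, let $\eta=\nu^{(p-1)/2}$, and put
\begin{align*}
H&=\{(a,g,1)\mid a\in\F_q^\times,\ a^n(\det g)^2=1\},\\
c&=(\eta^{-n-1},\Diag(\eta,\eta^2,\dots,\eta^n),t\mapsto t^p).
\end{align*}
Then $\delta_2=1$ if and only if $n$ is a power of $2$, $H\leq G$, and $G$ contains the whole $N$-class of some element of prime order in $\langle c\rangle$.
\item $\delta_3=1$ if and only if $q\geq4$, or $q=3$ and $G$ contains $w=(-1,\Diag(I_3,-I_3),1)$.
\end{enumerate}

We record two consequences. The first sharpens the bound $b(G)\leq5$ of \cite[Corollary 1.3]{Lee2} and holds in every rank.

\begin{corollary}\label{cor1}
Let $G$ and $V$ satisfy the hypotheses in the first two sentences of Theorem \ref{main}, but with any $n\geq2$, and suppose $\lambda\neq\lambda_1$. Then $b(G)\geq4$ if and only if $\lambda=\lambda_2$, $k=1$ and one of the following holds.
\begin{enumerate}
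\item $n=6$ and $\delta_3=1$. Here $b(G)=4$.
\item $n=4$. Here $b(G)=4$ if $q\leq3$ and $G\cap\mathrm{O}_6^+(q)=\Omega_6^+(q)$, and $b(G)=5$ otherwise.
\end{enumerate}
\end{corollary}

The second refines \cite[Corollary 1.2]{Lee2}, which assumes $\log_q|V|>n^2+n$.

\begin{corollary}\label{cor2}
In Theorem \ref{main}, suppose that $n\geq7$ and $\log_q|V|>n^2$. Then $G$ has no regular orbit if and only if $(\lambda,k)=(\lambda_1,n+1)$ and $\delta_1=1$, or $(\lambda,k)=(2\lambda_1,2)$ and $\delta_2=1$. Neither case occurs if $G\leq\GL(V)$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The upper section of Table \ref{tab} is proved here for every group between $E(G)$ and $N$. These proofs use neither \cite{Lee2} nor a computer. The rest of Theorem \ref{main} is quoted from \cite{Lee2}.
\item On the symmetric square over $\F_{q^2}$, the full normaliser $N$ has a regular orbit if and only if $n$ is not a power of $2$.
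\item The first row corrects the formula in \cite[Proposition 8.2]{Lee2}. For $(n,k)=(6,4)$ and $G=K^\times\circ\GL_6(q)$, that formula gives $3$, whereas $b(G)=2$. All our references to \cite{Lee2} are to its arXiv version of June 2020.
\item We do not settle the case excluded in Theorem \ref{main}, where $b(G)\leq2$ by \cite{Lee2}. For $n\leq4$ we treat only the module in Corollary \ref{cor1}(ii).
\end{enumerate}
\end{remark}

Lee's proof mainly estimates the union of the fixed point spaces of elements of prime order. The modules left over are close to the limit of that method, so we construct bases directly. Sometimes the generic stabiliser is finite and non-trivial, and we use vectors that are not generic. This idea goes back to the regular elements of Kostant and Rallis \cite{KR}, and regular nilpotent elements serve the same purpose in \cite{GL}. Our lower bounds come mostly from rational points of stabilisers in algebraic groups, as in Burness, Guralnick and Saxl \cite{BGS}, with separate arguments for the smallest fields.

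Section \ref{back} contains background, and Section \ref{tech} the tools used repeatedly. Section \ref{first} reduces Theorem \ref{main} to the upper section of the table. We then treat the natural module in Section \ref{nat}, symmetric and Hermitian matrices in Section \ref{forms}, and exterior powers in Section \ref{ext}.

\section{Background}\label{back}

Put $F=\F_q$ and $W=F^n$, and let $\omega$ and $\zeta$ generate $F^\times$ and $K^\times$ respectively. Let $V_0$ be the module $W$, $S^2W$ ($p$ odd) or $\wedge^iW$ under consideration, and let $\rho$ be the representation of $\GL_n$ on it. Put $V=V_0\otimes K$, with $\Aut(K)$ acting on coordinates. We view $S^2W$ and $\wedge^2W$ as spaces of symmetric and alternating matrices, so that $\rho(g)A=gAg^\top$. Define
\[
E=\rho(\SL_n(q)),\qquad L=N_{\GL(V_0)}(E),\qquad N=N_{\GaL(V)}(E),\qquad N_0=N\cap\GL(V).
\]
When $k=1/2$, we instead take $V$ to be the space of Hermitian matrices over $F$, with $\rho(g)A=gAg^\dagger$, where $\dagger$ is the conjugate transpose.

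\begin{lemma}\label{norm}
The group $L$ is $F^\times\rho(\GL_n(q))$, extended by the Hodge star if $V_0=\wedge^{n/2}W$. The elements of $N$ are the maps $(a,h,\sigma):v\mapsto a\,h(v^\sigma)$ with $a\in K^\times$, $h\in L$ and $\sigma\in\Aut(K)$. In the Hermitian case they are the maps $A\mapsto agA^\sigma g^\dagger$ with $a\in K^\times$, $g\in\GL_n(q)$ and $\sigma\in\Aut(F)$.
\end{lemma}
\begin{proof}
These maps normalise $E$, so it suffices to consider a linear element of $N$. It induces an automorphism of $E$ preserving the isomorphism type of $V$. Compare highest weights, using Steinberg's theorems \cite[\S5.4]{KL}. Modulo inner and diagonal automorphisms, the only non-trivial possibilities are the graph automorphism for $\wedge^{n/2}W$ and the involutory field automorphism in the Hermitian case. Both are induced by the maps listed, and Schur's lemma completes the proof.
\end{proof}

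As in the introduction, we write $(a,g,\sigma)$ when $h=\rho(g)$. Two elementary estimates will be used: $|\SL_n(q)|>q^{n^2-2}$, and fewer than $2Q^{1/2}$ elements of a field of order $Q$ lie in proper subfields.

\begin{lemma}\label{points}
Let $X\leq\GL_d(\oF)$ be a connected closed subgroup of dimension $s$, defined over $F$. Either $p$ divides $|X(F)|$, or $X$ is a torus and $|X(F)|\geq(q-1)^s$. In the latter case equality holds only if $X$ is diagonalisable over $F$.
\end{lemma}
\begin{proof}
We use standard facts from \cite[Part III]{MT}. There is a Borel subgroup defined over $F$, and its unipotent radical $U$ has $q^{\dim U}$ rational points. If $U=1$, then $X$ is a torus. In that case $|X(F)|=\prod_{i=1}^s|q-\epsilon_i|$ for complex roots of unity $\epsilon_i$, which all equal $1$ only if $X$ is split.
\end{proof}

We apply this to identity components of stabilisers. Stabiliser dimension is upper semicontinuous, so a lower bound for it on a dense set holds everywhere.

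\subsection{The algebra of a pair of forms}\label{alg}
The following construction is standard; see \cite[Chapter 7]{Sch} and \cite{BW}. Let $A$ and $B$ be $n\times n$ matrices over $F$ that are both Hermitian, or both symmetric with $p$ odd. In the second case let $\dagger$ mean transpose. The set
\[
\mathcal{E}=\{(X,Y)\in M_n(F)^2\mid XA=AY,\ XB=BY\}
\]
is the endomorphism algebra of the pencil $(A,B)$. It carries the involution $(X,Y)^*=(Y^\dagger,X^\dagger)$. If $\xi=(X,Y)\in\mathcal{E}$ and $\xi\xi^*=\epsilon\in\{\pm1\}$, then
\begin{equation}\label{unit}
XAX^\dagger=XY^\dagger A=\epsilon A,\qquad XBX^\dagger=\epsilon B.
\end{equation}
Modulo its radical $J$, the algebra $\mathcal{E}$ is a product of $*$-invariant factors of two kinds, where $D$ denotes a finite extension of $F$. The first is $M_m(D)\times M_m(D)$, with $*$ swapping the two terms. The second is $M_m(D)$, with $*$ the adjoint for a non-degenerate symmetric, alternating or Hermitian form.

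\section{Techniques}\label{tech}

In this section $k$ is an integer. We first refine the passage between $V$ and $V_0$ in \cite[Lemma 3.4]{Lee2} so that it keeps track of scalars and field automorphisms. Let $\Tr:V\to V_0$ be the trace from $K$ to $F$, applied to coordinates. For $\bv=(v_1,\dots,v_m)\in V^m$, define
\[
\phi_{\bv}:K^m\to V_0,\qquad t\mapsto\Tr(t_1v_1+\dots+t_mv_m).
\]

\begin{proposition}\label{dict}
The map $\bv\mapsto\phi_{\bv}$ is a bijection from $V^m$ to $\Hom_F(K^m,V_0)$. An element $(a,h,\sigma)$ of $N$ fixes $\bv$ if and only if
\[
h(\phi_{\bv}(t)^\sigma)=\phi_{\bv}(a^{-1}t^\sigma)\quad\text{for all }t\in K^m.
\]
In particular, the stabiliser of $\bv$ in $L$ is the pointwise stabiliser of the image of $\phi_{\bv}$.
\end{proposition}
\begin{proof}
The trace form is non-degenerate, which gives the bijection. For $y=(a,h,\sigma)$ we have $\phi_{y\bv}(a^{-1}t^\sigma)=h(\phi_{\bv}(t)^\sigma)$, which gives the rest.
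\end{proof}

Call an $F$-subspace $Y$ of $K^m$ \emph{rigid} if $aY^\sigma=Y$, with $a\in K^\times$ and $\sigma\in\Aut(K)$, forces $a\in F$ and $\sigma=1$.

\begin{lemma}\label{rigid}
The space $K^m$ has a rigid subspace of $F$-dimension $s$ if
\begin{enumerate}
\item $m\geq2$ and $1\leq s\leq k$, or
\item $m=1$, $k\geq7$ and $2\leq s\leq k-2$.
\end{enumerate}
In either case, if $L$ has a base of $mk-s$ linearly independent vectors of $V_0$, then $b(N)\leq m$.
\end{lemma}
\begin{proof}
Suppose $K=F(x)$ and $s<k$, and put $X_s(x)=\langle1,x,\dots,x^{s-1}\rangle_F$. If $aX_s(x)=X_s(x)$, then $X_s(x)$ and $X_s(x)+xX_s(x)$ are $F(a)$-spaces of $F$-dimensions $s$ and $s+1$. Hence $a\in F$.

(i) We may take $m=2$. For $s<k$, let $Y=\{(t,\zeta t)\mid t\in X_s(\zeta)\}$. Invariance of its $K$-span gives $\sigma=1$, and then $a\in F$ by the above. For $s=k$, let $Y=\{(t,\zeta t+t^q)\mid t\in K\}$. Invariance means that $a(\zeta^\sigma-\zeta)t+(a-a^q)t^q=0$ for all $t\in K$, so $a\in F$ and $\sigma=1$.

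(ii) The perpendicular space of a rigid subspace under the trace form is rigid, so assume $s\leq k/2$. Put $f=ke$. For a prime $r\mid f$ and a M\"obius map $\mu\in\mathrm{PGL}_2(q)$, the equation $x^{p^{f/r}}=\mu(x)$ has at most $p^{f/r}+1$ solutions. If $f$ has $l$ prime divisors, the integers $f/r$ are distinct and lie between $l$ and $f/2$. Therefore
\[
\Sigma:=\sum_{r\mid f}(p^{f/r}+1)\leq\sum_{0\leq j\leq f/2}p^j<2q^{k/2}.
\]
This gives $(q^3-q)\Sigma<q^k$ if $k\geq8$ or $q\geq4$. In the remaining cases $f=7$ and $\Sigma=q+1$, and the inequality again holds. So some $x\in K$ solves none of the equations. Its $\mathrm{PGL}_2(q)$-orbit has trivial stabiliser in $\Aut(K)$, and in particular $K=F(x)$.

Suppose $aX_s(x)^\sigma=X_s(x)$. For $0\leq i<s$, write $a(x^\sigma)^i=f_i(x)$, with $f_i$ a polynomial over $F$ of degree less than $s$. As $2s-2<k$, the equations $f_if_{i+2}=f_{i+1}^2$ hold as polynomial identities. Hence $f_i=f_0(y/z)^i$ for coprime polynomials $y$ and $z$. Now $z^{s-1}\mid f_0$ and $y^{s-1}\mid f_{s-1}$, so $y$ and $z$ have degree at most $1$. Thus $x^\sigma=y(x)/z(x)$ lies in the orbit of $x$. This gives $\sigma=1$, and then $a\in F$.

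For the last assertion, choose $\bv$ so that $\phi_{\bv}$ has rigid kernel and its image is the span of the given base. By Proposition \ref{dict}, the stabiliser of $\bv$ lies in $L$ and fixes that base.
\end{proof}

The next lemma accounts for the form of $\delta_1$ and $\delta_2$. For subgroups of $\GaL_1(q)$, a criterion of this kind is due to Turull \cite{Tu}.

\begin{lemma}\label{meta}
Let $X=A\rtimes C$ be finite, where $A$ is abelian and $C$ is cyclic and acts on $A$ by power maps. A subgroup $Y$ meets every conjugate of $C$ non-trivially if and only if it contains the whole $X$-class of some element of prime order in $C$.
\end{lemma}
\begin{proof}
One direction is clear. For the other, put $B=Y\cap A$, which is normal in $X$. Identify the cosets of $BC$ with $A/B$. A generator of the cyclic group $Y/B$ acts on them as a map $t\mapsto bt^u$. Write $A/B$ as a product of cyclic groups of prime power order; the map acts on each factor separately.

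On a factor of order $\ell^j$, the map has a cycle whose length equals its order. This is clear if $u\equiv1\pmod\ell$, because the order is then a power of $\ell$. Otherwise the map has a fixed point, so is conjugate to $t\mapsto t^u$, and we take the cycle of a generator. Combining the factors gives a coset $xBC$ such that any element of $Y$ fixing it fixes every coset.

By hypothesis $Y$ contains $y=xdx^{-1}$ for some $d\in C$ of prime order. Then $y\in BzCz^{-1}$ for all $z\in X$. Comparing images in $X/A$ gives $zdz^{-1}\in By\subseteq Y$.
\end{proof}

Finally, we fix the matrices
\[
B_1=I_3,\qquad B_2=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},\qquad B_3=\begin{pmatrix}1&1&0\\0&0&0\\1&0&0\end{pmatrix}.
\]

\begin{lemma}\label{mats}
Over any field, only scalar matrices commute with both $B_2$ and $B_3$, and only $X=0$ satisfies $B_iX=XB_i^\top$ for $i=2,3$. The same holds with each $B_i$ replaced by $B_i^\top$.
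\end{lemma}
\begin{proof}
We have $\det(B_2B_3-B_3B_2)=1$. So the module defined by the pair has no one-dimensional composition factor over the algebraic closure, and is absolutely irreducible. A solution $X\neq0$ is therefore invertible and unique up to scalars. As $X^\top$ is also a solution, $X^\top=\epsilon X$ with $\epsilon^2=\epsilon^3=1$, so $X$ is symmetric. But then
\[
(B_2B_3-B_3B_2)X=B_2XB_3^\top-(B_2XB_3^\top)^\top
\]
is an invertible alternating matrix of odd size, which is impossible. The proof for the transposes is identical.
\end{proof}

\section{Proof of Theorem \ref{main}, I: First steps}\label{first}

We quote the following from Theorem 1.1 and Remark 1.5 of \cite{Lee2}.

\begin{theorem}[Lee]\label{lee}
Let $G$ and $V$ satisfy the hypotheses in the first two sentences of Theorem \ref{main}, but with any $n\geq2$.
\begin{enumerate}
\item If $n\geq5$ and $(\lambda,k,n)$ is not in Table \ref{tab}, then $b(G)=1$, unless possibly $(\lambda,k,n)=(\lambda_3,1,9)$ and $G\neq E(G)$.
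\item The values in the lower section of Table \ref{tab} are correct.
\item If $n\leq4$, then $b(G)\leq3$ unless $\lambda=\lambda_1$ or $(\lambda,k,n)=(\lambda_2,1,4)$.
\end{enumerate}
\end{theorem}

Quasiequivalent representations have conjugate images. Theorem \ref{main} therefore reduces to the next statement, whose proof occupies the remaining sections.

\begin{theorem}\label{new}
For each module in the upper section of Table \ref{tab}, every group $G$ with $E\leq G\leq N$ has the base size shown.
\end{theorem}

From now on $E\leq G\leq N$, and $n\geq5$ except in Proposition \ref{l2n4}.

\section{Proof of Theorem \ref{main}, II: The natural module}\label{nat}

\begin{proposition}\label{l1}
Theorem \ref{new} holds for $\lambda=\lambda_1$. That is, $b(G)=\lceil n/k\rceil+\delta_1$.
\end{proposition}
\begin{proof}
Put $m=\lceil n/k\rceil$. If $\phi_{\bv}$ is not onto $W$, then a transvection fixes $\bv$. Hence $b(G)\geq m$. A basis of $W$ is a base for $L=\GL_n(q)$. Unless $k\mid n$ or $k=n+1$, Lemma \ref{rigid} applies with $s=mk-n$ and gives $b(G)=m$; note that if $m=1$, then $k\geq n+2\geq7$.

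Now let $k\mid n$ or $k=n+1$. Let $\mathcal{O}$ be the set of $\bv\in V^m$ with $\phi_{\bv}$ surjective, on which $E$ acts semiregularly. Define $\Delta(\bv)$ to be the determinant of the matrix with columns $v_i^{q^j}$, for $1\leq i\leq m$ and $0\leq j<n/m$, in a fixed order. Then
\begin{equation}\label{equiv}
\Delta(y\bv)=\pi(y)\Delta(\bv)\quad\text{for }y\in N.
\end{equation}
We claim that $\Delta$ induces a bijection from the $E$-orbits on $\mathcal{O}$ to $\Omega$, and that $b(N)\leq m+1$.

Suppose $k\mid n$. For $\bv\in\mathcal{O}$ the span of the columns contains the image of $\phi_{\bv}$, so $\Delta(\bv)\neq0$. The $q$th power map permutes the columns in $m$ cycles of length $k$, so $\Delta(\bv)\in\Omega$. The group $\GL_n(q)$ is regular on $\mathcal{O}$ and $F^\times$ is regular on $\Omega$, so \eqref{equiv} gives the bijection. Lemma \ref{rigid}(i) with $s=k$ gives $b(N)\leq m+1$.

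Suppose $k=n+1$. A vector $v$ lies in $\mathcal{O}$ when its coordinates are independent over $F$, and then the Moore determinant $\Delta(v)$ is non-zero. The group $K^\times/F^\times$ is regular on the possible kernels of $\phi_v$, and $\GL_n(q)$ is regular on the surjections with a given kernel. So $N_0$ is regular on $\mathcal{O}$, and $|\mathcal{O}|=|E||K^\times|$. Since $a^{1+q+\dots+q^{n-1}}\in a^{-q^n}F^\times$, we have $\pi(N_0)=K^\times$. This gives the bijection. Also $\{v,\zeta v\}$ is a base for $N$, and the claim is proved.

A tuple in $\mathcal{O}$ is a base for $G$ exactly when the stabiliser in $G$ of its $E$-orbit is $E$. So $b(G)=m$ if and only if $G\cap\ker\pi=E$ and $\pi(G)$ has a regular orbit on $\Omega$. The group $\pi(N_0)$ is regular on $\Omega$, and the stabiliser of $u\in\Omega$ in $\pi(N)$ consists of the maps $t\mapsto u(t/u)^\sigma$. By Lemma \ref{meta} applied to $\pi(N)$, the condition is equivalent to $\delta_1=0$.
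\end{proof}

\section{Proof of Theorem \ref{main}, III: Symmetric and Hermitian matrices}\label{forms}

Let $A_0$ and $B_0$ be the $n\times n$ matrices with $(i,j)$ entry $1$ when $i+j=n+1$ and $i+j=n$ respectively, and with all other entries $0$. Then $T_0=B_0A_0^{-1}$ is an upper triangular nilpotent Jordan block.

\subsection{$\lambda=2\lambda_1$}
Here $p$ is odd. Let $T$ be the companion matrix of a monic polynomial $f$ of degree $n$ over $F$. By \cite{TZ}, there is an invertible symmetric matrix $A$ with $TA$ symmetric. We call $(A,TA)$ a \emph{pair of type $f$}, and use the same term if $T$ is only similar to the companion matrix.

\begin{lemma}\label{pair}
Let $S$ be the pointwise stabiliser in $L$ of a pair of type $f$. Then $S\leq H$, and the following hold.
\begin{enumerate}
\item If $f$ is a power of an irreducible polynomial of odd degree, then $S=1$.
\item If $f$ is a power of an irreducible polynomial of even degree, then $S$ has order $2$ and is generated by some $(\nu^{-1},g,1)$.
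\item If $f$ is a product of two distinct irreducible polynomials of odd degree, then $S$ has order $2$ and is generated by some $(1,g,1)$ with $\det g=-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(a,g,1)\in S$. Taking determinants shows that it lies in $H$. The matrix $g$ commutes with $T$, so $g\in F[T]$, and for such $g$ we have $gAg^\top=g^2A$. Thus $S$ is defined by the conditions $g\in F[T]$ and $ag^2=I$. Rescaling $g$, we may take $a\in\{1,\nu^{-1}\}$, and then $g$ matters only up to sign. In each local factor of $F[T]$, the element $1$ has two square roots. The element $\nu$ has two if the residue degree is even, and none otherwise. The lemma follows.
\end{proof}

\begin{proposition}
Theorem \ref{new} holds for $\lambda=2\lambda_1$ and $k=1$. That is, $b(G)=2$.
\end{proposition}
\begin{proof}
As $|V|<|E|$, we have $b(G)\geq2$. If $(a,g,\sigma)$ fixes a pair of type $(x-\omega)^n$, then $gT^\sigma g^{-1}=T$, so $\sigma=1$. By Lemma \ref{pair}(i), the pair is a base for $N$.
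\end{proof}

Now let $k=2$, and choose $\theta\in K$ with $\theta^2=\nu$, so that $\theta^q=-\theta$ and $\eta=\theta^{p-1}$. A pair of type $f$ gives a vector $v=A+\theta TA$ of $V$, which we also say has type $f$. Suppose that $\bar v=A-\theta TA$ is invertible. Let $Z$ be the set of eigenvalues of $v\bar v^{-1}$; these are the elements $(1+\theta\beta)/(1-\theta\beta)$ with $f(\beta)=0$. If $(a,g,\sigma)$ fixes $v$, then $v\bar v^{-1}=a^{1-q}g(v\bar v^{-1})^\sigma g^{-1}$. Writing $\sigma$ as $t\mapsto t^{p^j}$ with $0\leq j<2e$, we obtain
\begin{equation}\label{eig}
Z=\{uz^{p^j}\mid z\in Z\},\qquad\text{where }u=a^{1-q}.
\end{equation}
Note that $u^{q+1}=1$, and that the element lies in $L$ if $u=1$ and $j=0$.

\begin{lemma}\label{poly}
Let $d\geq3$ be odd or divisible by $8$, and let $z\in\oF^\times$ have order $q^d-(-1)^d$. If $uz^{p^j}=z^{(-q)^i}$, where $u^{q+1}=1$ and $0\leq j<2e$, then $j=0$, $d\mid i$ and $u=1$.
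\end{lemma}
\begin{proof}
We have $p^j\equiv(-q)^i$ modulo $M=(q^d-(-1)^d)/(q+1)$. If $d$ is odd, Zsigmondy's theorem gives a prime divisor of $M$ modulo which $p$ has order $2ed$. Then $j\equiv ie(d+1)\pmod{2ed}$, so $j=0$ and $d\mid i$.

If $8\mid d$, take instead a prime modulo which $p$ has order $ed$. Then $j\equiv ie(1+d/2)\pmod{ed}$. So $j=\epsilon e$ with $\epsilon\in\{0,1\}$, and $i\equiv\epsilon\pmod4$. Reduction modulo the divisor $q^2+1$ of $M$ gives $3i\equiv\epsilon\pmod4$. Hence $\epsilon=0$, and then $d\mid i$. In both cases $u=1$ follows.
\end{proof}

With $z$ as in the lemma, let $f_d$ be the minimal polynomial over $F$ of $\beta=\theta^{-1}(z-1)/(z+1)$. Replacing $\beta$ by $\beta^q$ replaces $z$ by $z^{-q}$. So $f_d$ has degree $d$, and its roots contribute the elements $z^{(-q)^i}$ to $Z$.

\begin{proposition}\label{sym2}
Theorem \ref{new} holds for $\lambda=2\lambda_1$ and $k=2$. That is, $b(G)=1+\delta_2$.
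\end{proposition}
\begin{proof}
Lemmas \ref{rigid} and \ref{pair}(i) give $b(N)\leq2$. Suppose $n$ has an odd divisor $d\geq3$. By \eqref{eig} and Lemma \ref{poly}, the stabiliser in $N$ of a vector of type $f_d^{n/d}$ lies in $L$. It is trivial by Lemma \ref{pair}(i). So assume that $n\geq8$ is a power of $2$.

In the same way, the stabiliser of a vector of type $f_n$ lies in $L$. This also holds for type $xf_{n-1}$. Indeed, here $1$ is the only $(q+1)$th root of unity in $Z$, so $u=1$ in \eqref{eig}, and Lemma \ref{poly} gives $j=0$. These two stabilisers have order $2$ and are described in Lemma \ref{pair}(ii),(iii). Together with $E$ they generate $H$, because every element of $H$ can be written with $a\in\{1,\nu^{-1}\}$ and $\det g=\pm a^{-n/2}$. So if $H\not\leq G$, one of the two vectors lies in a regular orbit of $G$.

Assume now that $H\leq G$, and put $v_0=A_0+\theta B_0$. We claim that every $v=A+\theta B$ with trivial stabiliser in $H$ lies in the $N_0$-orbit of $v_0$.

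We first show that the algebra $\mathcal{E}$ of \S\ref{alg} is local. If not, $\mathcal{E}/J$ contains an element $\xi\neq\pm1$ with $\xi^2=1$ and $\xi^*=\epsilon\xi$, where $\epsilon=\pm1$. When $\mathcal{E}/J$ is not simple, we can take $\xi$ central. When it is $M_m(D)$ with $m\geq2$, let $\xi$ act as $1$ and $-1$ on two complementary subspaces, chosen totally isotropic if the form is alternating and mutually orthogonal otherwise. Lift $\xi$ to an element of $\mathcal{E}$ satisfying $\xi^*=\epsilon\xi$. On replacing the lift by its $p^j$th power for large $j$, we also have $\xi^2=1$. Thus $\xi=(X,\epsilon X^\top)$ with $X^2=I$. The matrix $X$ is not scalar, as $\xi\neq\pm1$ and $v\neq0$. By \eqref{unit}, $(\epsilon,X,1)$ is a non-trivial element of $H$ fixing $v$, a contradiction.

So the pencil $(A,B)$ is indecomposable. By Kronecker's classification of pencils, $A$ or $B$ is invertible. Replacing $v$ by $\theta v$ if necessary, we may assume that $(A,B)$ has type $f$, with $f$ a power of an irreducible polynomial. The degree of that polynomial divides $n$ and is odd by Lemma \ref{pair}(ii). Hence $T=\beta I+T_1$, where $\beta\in F$ and $T_1$ is similar to $T_0$. Write $\theta/(1+\theta\beta)=s+s'\theta$ with $s,s'\in F$, and note that $s'\neq0$. Then
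\[
(1+\theta\beta)^{-1}v=(I+sT_1)A+\theta s'T_1A
\]
has type $x^n$. Applying an element of $N_0$, we may therefore assume that $T=T_0$. Now $AA_0^{-1}$ commutes with $T_0$, so it equals $ag^2$ for some $a\in F^\times$ and $g\in F[T_0]$. Thus $v=(a,g,1)v_0$, as claimed.

For $v_0$ we have $Z=\{1\}$, so its stabiliser in $N_0$ is trivial by \eqref{eig} and Lemma \ref{pair}(i). Inspection of matrix entries shows that $c$ fixes $v_0$. Hence $N_{v_0}=\langle c\rangle$, and this is a complement to $N_0$ in $N$. By the claim, $G$ has a regular orbit if and only if it meets some conjugate of $\langle c\rangle$ trivially. As $E\leq G$, this can be tested in $N/E$. The group $N_0/E$ is abelian and $c$ acts on it as the $p$th power map, so Lemma \ref{meta} completes the proof.
\end{proof}

\subsection{$\lambda=(p^{e/2}+1)\lambda_1$}

\begin{proposition}
Theorem \ref{new} holds for $k=1/2$. That is, $b(G)=3$.
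\end{proposition}
\begin{proof}
Let $C$ be the Hermitian matrix whose non-zero entries are $C_{12}=\omega$, $C_{21}=\bar\omega$ and $C_{nn}=1$. Suppose $A\mapsto agA^\sigma g^\dagger$ fixes $A_0$, $B_0$ and $C$. Then $g\in F[T_0]$, with diagonal entry $g_0$, say. The last row of $agC^\sigma g^\dagger$ is $ag_0$ times the conjugate transpose of the last column of $g$. Hence $g=g_0I$ and $ag_0\bar g_0=1$, and the entry $C_{12}$ gives $\sigma=1$. So $b(N)\leq3$.

Now let $A,B\in V$ be arbitrary, and let $U=\{\xi\in\mathcal{E}\mid\xi\xi^*=1\}$. By \eqref{unit}, the first projection embeds $U$ in the stabiliser of $(A,B)$ in $\GL_n(q)$. If $p$ divides $|U|$, or if $|U|>(q-1)^2$, then the image contains a non-scalar matrix of determinant $1$, and $\{A,B\}$ is not a base for $E$. So suppose that $p\nmid|U|$.

If $J\neq0$, its last non-zero power contains some $z\neq0$ with $z^*=-z$, because $*$ is conjugate-linear over $F$. Then $1+z\in U$ has order $p$. Hence $J=0$, and $U$ is a product of general linear and unitary groups. Each has degree $1$, since $p\nmid|U|$. Put $d=[D:F]$. A factor $D\times D$ of $\mathcal{E}$ contributes $q^d-1\geq(q-1)^d$ to the product $|U|$, and a factor $D$ contributes $q^{d/2}+1\geq(q-1)^{d/2}$. Thus $|U|\geq(q-1)^{(\dim\mathcal{E})/2}$.

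Finally, $\dim\mathcal{E}$ is the nullity of a linear system, so is upper semicontinuous in $(A,B)\in M_n(\oF)^2$. For invertible $A$ it is the dimension of the centraliser of $BA^{-1}$, which is at least $n$. So $\dim\mathcal{E}\geq n\geq5$ always. As $q\geq4$, we obtain $|U|>(q-1)^2$.
\end{proof}

\section{Proof of Theorem \ref{main}, IV: Exterior powers}\label{ext}

We abbreviate $e_i\wedge e_j\wedge\cdots$ to $e_{ij\cdots}$.

\subsection{$\lambda=\lambda_2$}
For $k=1$ we have $|V|^2<|E|$, so $b(G)\geq3$.

\begin{proposition}
Theorem \ref{new} holds for $\lambda=\lambda_2$ and $n=5$. That is, $b(G)=3$ if $k=1$, and $b(G)=1$ if $k=3$.
\end{proposition}
\begin{proof}
The principal $4\times4$ Pfaffians define a $\GL_5$-equivariant quadratic map $\Pf:\wedge^2W\to\wedge^4W$, whose polarisation is the wedge product. For $A_1=e_{12}+e_{34}$, $A_2=e_{23}+e_{45}$ and $A_3=e_{15}+e_{24}$, we have
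\begin{equation}\label{pf}
\Pf(xA_1+yA_2+zA_3)=x^2e_{1234}+y^2e_{2345}+(xy+z^2)e_{1245}+xz\,e_{1345}+yz\,e_{1235}.
\end{equation}
Put $U=\langle A_1,A_2,A_3\rangle$. If $(a,g,1)\in L$ fixes $U$ pointwise, then $a^2\wedge^4g=1$ by \eqref{pf}. So $g$ is scalar and the element is trivial.

Let $k=1$, and suppose $(a,g,\sigma)$ fixes $\omega A_1$, $A_2$ and $A_3$. The semilinear map $a^2(\wedge^4g)\sigma$ then fixes both $\Pf(A_3)=e_{1245}$ and $\omega A_1\wedge A_2=\omega e_{1245}$. So $\sigma=1$, and the three vectors form a base for $N$.

Let $k=3$. There is a linear map on the symmetric tensors in $U\otimes U$ sending each $u\otimes u$ to $\Pf(u)$. By \eqref{pf}, its kernel is spanned by the non-degenerate tensor
\[
s=A_1\otimes A_2+A_2\otimes A_1-A_3\otimes A_3.
\]
In the coordinates given by the three $F$-embeddings of $K$, the symmetric tensors in $K\otimes_FK$ are the matrices
\[
s(\alpha,\beta)=\begin{pmatrix}\alpha&\beta^{q^2}&\beta^q\\ \beta^{q^2}&\alpha^q&\beta\\ \beta^q&\beta&\alpha^{q^2}\end{pmatrix},\qquad\alpha,\beta\in K.
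\]
The map $t\mapsto bt^\sigma$ sends $s(\alpha,\beta)$ to $s(b^2\alpha^\sigma,b^{q+q^2}\beta^\sigma)$. Choose $\alpha$ such that $K=\F_p(\alpha)$ and
\[
\det s(\alpha,1)=\alpha^{1+q+q^2}-\Tr\alpha+2\neq0.
\]
This is possible for $q\geq3$, since $q^3>q^2+q+1+2q^{3/2}$. For $q=2$, take a root of $x^3+x+1$.

Over any finite field, all invertible symmetric $3\times3$ matrices are congruent up to scalars. So there is a $v\in V$ for which $\phi_v:K\to U$ is an isomorphism taking $s(\alpha,1)$ to a multiple of $s$. Suppose $(b^{-1},g,\sigma)$ fixes $v$. By Proposition \ref{dict} and the equivariance of $\Pf$, the map $t\mapsto bt^\sigma$ preserves the line $Fs(\alpha,1)$. Then $b^{q+q^2}\in F$, so $b\in F$, and hence $\alpha^\sigma=\alpha$. The element therefore lies in $L$ and fixes $U$ pointwise, so it is trivial.
\end{proof}

\begin{proposition}
Theorem \ref{new} holds for $\lambda=\lambda_2$ and $n=6$. That is, $b(G)=3+\delta_3$ if $k=1$, and $b(G)=1+\delta_3$ if $k=3$.
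\end{proposition}
\begin{proof}
Put $A_i=\left(\begin{smallmatrix}0&B_i\\-B_i^\top&0\end{smallmatrix}\right)$ for $i=1,2,3$. These have entries in $\F_p$, and $A_iA_1^{-1}=\Diag(B_i,B_i^\top)$. By Lemma \ref{mats}, $(a,g,\sigma)$ fixes all three if and only if
\begin{equation}\label{tor}
g=\Diag(sI_3,tI_3)\quad\text{with }ast=1.
\end{equation}
For $k=1$, if it also fixes $e_{12}+\omega e_{14}$, then $s=t$ and $\sigma=1$. So $b(N)\leq4$ for $k=1$, and Lemma \ref{rigid} gives $b(N)\leq2$ for $k=3$.

Suppose $\delta_3=1$. We show that any three vectors of $V_0$ are fixed by a non-trivial element of $G\cap L$; by Proposition \ref{dict}, this gives both lower bounds. Work over $\oF$, and let $M$ be the space of alternating matrices whose two diagonal $3\times3$ blocks vanish. Consider the differential of the action map $\GL_6\times M^3\to(\wedge^2\oF^6)^3$ at $(1,A_1,A_2,A_3)$. Its image contains $M^3$. Modulo $M^3$, it sends $\left(\begin{smallmatrix}0&X\\Y&0\end{smallmatrix}\right)$ to the triple with terms
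\[
\Diag(B_iX^\top-XB_i^\top,\ YB_i-B_i^\top Y^\top).
\]
If these vanish, then $X$ and $Y$ are symmetric, and so are zero by Lemma \ref{mats}. Since $M^3$ has codimension $18$, the differential is surjective and the map is dominant. The torus of matrices $\Diag(tI_3,t^{-1}I_3)$ fixes $M$ pointwise. Hence every triple has a stabiliser of positive dimension in $\SL_6(\oF)$.

For $q\geq4$, Lemma \ref{points} shows that the stabiliser in $\SL_6(q)$ is not contained in $\{\pm I\}$. For $q=3$, apply the lemma to the stabiliser in $\rho(\SL_6(\oF))$, to obtain a non-trivial rational point $\rho(g)$. The Frobenius map sends $g$ to $\pm g$. So $g$ lies in $\SL_6(3)$ or in $\SL_6(3)\Diag(iI_3,-iI_3)$, where $i^2=-1$. Thus $\rho(g)\in\langle E,w\rangle\leq G$, as required.

Suppose $\delta_3=0$. The subgroup of $L$ defined by \eqref{tor} is trivial for $q=2$ and is $\langle w\rangle$ for $q=3$, so it meets $G$ trivially. This settles $k=1$. For $k=3$, choose $v$ so that $\phi_v$ maps $K$ onto $\langle A_1,A_2,A_3\rangle$. The singular matrices in this space correspond to the zeros of
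\[
\det(xB_1+yB_2+zB_3)=x^2(x+z)+yz(y+z).
\]
For $q=2,3$ this cubic has exactly five rational points, namely $(0:1:0)$ and the $(x:y:1)$ with $x,y\in\{0,-1\}$. So if $(a,g,\sigma)$ fixes $v$, then $t\mapsto a^{-1}t^\sigma$ preserves a set of five points of $K^\times/F^\times$. Such maps induce a Frobenius group $7{:}3$ or $13{:}3$ on these $7$ or $13$ points. A non-identity element is a full cycle, or has one fixed point and otherwise $3$-cycles, so it preserves no set of size $5$. Hence the stabiliser of $v$ lies in $L$, and $G_v=1$.
\end{proof}

The next result is needed only for Corollary \ref{cor1}.

\begin{proposition}\label{l2n4}
Let $(\lambda,k,n)=(\lambda_2,1,4)$. Then $b(G)=4$ if $q\leq3$ and $G\cap\mathrm{O}_6^+(q)=E$, and $b(G)=5$ otherwise.
\end{proposition}
\begin{proof}
Here $E=\Omega_6^+(q)$, and $N$ is the group of semisimilarities of the Pfaffian form $Q$. Take a singular vector $u\neq0$, and a basis of $u^\perp$ on which $Q$ takes the values $1$ and $\omega$. An element of $N$ fixing this basis is an isometry of the form $v\mapsto v+t(v,u)u$, and invariance of $Q$ gives $t=0$. So $b(N)\leq5$.

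Let $U$ be the span of a base for $E$, with $\dim U\leq4$. If $U^\perp$ contains independent perpendicular vectors $u,u'$ with $u$ singular, then the corresponding Siegel transformation lies in $E$ and fixes $U$ pointwise. It follows that $U^\perp$ is a non-degenerate plane. The pointwise stabiliser of $U$ in $\mathrm{O}_6^+(q)$ is then $\mathrm{O}_2^\pm(q)$, of order $2(q\mp1)$. It maps onto $\mathrm{O}_6^+(q)/E$, of order $2\gcd(2,q-1)$. So it meets $E$ trivially exactly when $q\leq3$ and the sign is $+$. In that case it is a complement to $E$ in $\mathrm{O}_6^+(q)$, and is the full pointwise stabiliser of $U$ in $N$. The result follows.
\end{proof}

\subsection{$\lambda=\lambda_3$, with $n=6$}\label{cube}
We use Freudenthal's coordinates, as in \cite[\S5]{SK}. Write $F^6=P\oplus Q$, where $P=\langle e_1,e_2,e_3\rangle$ and $Q=\langle f_1,f_2,f_3\rangle$. Put $\hat e_1=e_{23}$, $\hat e_2=e_{31}$ and $\hat e_3=e_{12}$, and define $\hat f_j$ similarly. For $3\times3$ matrices $X$ and $Y$, set
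\[
(\alpha,X,Y,\beta)=\alpha e_{123}+\sum X_{ij}f_i\wedge\hat e_j+\sum Y_{ij}e_i\wedge\hat f_j+\beta f_{123}.
\]
The matrix $\Diag(g_1,g_2)$, with $d_i=\det g_i$, sends this vector to
\begin{equation}\label{levi}
(d_1\alpha,\ d_1g_2Xg_1^{-1},\ d_2g_1Yg_2^{-1},\ d_2\beta).
\end{equation}
We need three further facts.

\begin{itemize}
\item[(F1)] The image of $(\alpha,X,0,1)$ under $\left(\begin{smallmatrix}g_1&Z\\0&g_2\end{smallmatrix}\right)$ has third coordinate $d_2Zg_2^{-1}$, which vanishes only if $Z=0$.
\item[(F2)] The graph of $X:P\to Q$ is represented by $(1,X,X^\#,\det X)$, where $X^\#$ is the adjugate. By density, every decomposable vector satisfies $XY=YX$ and $X^\#=\alpha Y$.
\item[(F3)] The map $\tau:(\alpha,X,Y,\beta)\mapsto(\alpha,X^\top,Y^\top,\beta)$ may be used as the Hodge star in Lemma \ref{norm}. Indeed, by (F2) it sends each $3$-space to its perpendicular space under the symplectic form with hyperbolic pairs $(e_i,f_i)$.
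\end{itemize}

A $2\times2\times2\times2$ array has three \emph{flattenings}. These are the $4\times4$ matrices obtained by splitting the four indices into two pairs, one for rows and one for columns. With suitable signs, their determinants have sum zero \cite[\S III]{LT}. This is an identity of integer polynomials, so holds in every characteristic.

\begin{lemma}\label{nopair}
Any two vectors of $\wedge^3F^6$ are fixed by a non-trivial element of $E$.
\end{lemma}
\begin{proof}
Write $\oF^6=W_1\oplus W_2\oplus W_3$ with $\dim W_i=2$, and put $M=W_1\wedge W_2\wedge W_3$. Then
\[
\wedge^3\oF^6=M\oplus\bigoplus_{j\neq l}(\wedge^2W_j)\wedge W_l.
\]
On choosing bases, a pair $(v,v')\in M^2$ becomes a $2\times2\times2\times2$ array. Let $\{i,j,l\}=\{1,2,3\}$. For $z\in\Hom(W_i,W_j)$, extended by zero, put $z\cdot v=\rho(1+z)v-v$. Up to signs and reordering, the matrix of the linear map
\begin{equation}\label{flat}
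\Hom(W_i,W_j)\to\bigl((\wedge^2W_j)\wedge W_l\bigr)^2,\qquad z\mapsto(z\cdot v,z\cdot v')
\end{equation}
is the flattening that pairs $i$ with $j$. For a general array all flattenings are invertible. There the action map $\GL_6\times M^2\to(\wedge^3\oF^6)^2$ has surjective differential, so this map is dominant. The torus acting as $t_i$ on $W_i$, with $t_1t_2t_3=1$, fixes $M$ pointwise.

Now take any $v,v'\in\wedge^3F^6$, and let $X$ be the identity component of their stabiliser in $\SL_6(\oF)$. We have shown that $\dim X\geq2$. The kernel of $\rho$ on $\SL_6(q)$ has order $\gcd(3,q-1)$. So Lemma \ref{points} gives the result, unless $q=2$ and $X$ is a torus diagonalisable over $F$. Assume that this is the case.

For a pair $(v,v')$, consider the $3$-dimensional commutative unital subalgebras $R$ of $M_6(\oF)$ such that every $r\in R$ has square characteristic polynomial and satisfies
\[
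\rho(r)v=(\det r)^{1/2}v,\qquad\rho(r)v'=(\det r)^{1/2}v'.
\]
In characteristic $2$ these are closed conditions on $(v,v',R)$. Since Grassmannians are complete, the pairs admitting such an $R$ form a closed $\GL_6$-invariant set. This set contains $M^2$, as we may take the maps that are scalar on each $W_i$. It therefore contains every pair.

Choose $R$ for our pair. If $z\in R$ is nilpotent, the unipotent elements $1+tz$, for $t\in\oF$, lie in the torus $X$, so $z=0$. Hence $R\cong\oF^3$. Its primitive idempotents have even non-zero rank, so have rank $2$. Rename their images $W_1,W_2,W_3$. The conditions on $\rho(r)$ give $v,v'\in M$. The $W_i$ are the weight spaces of a subtorus of $X$, so they are sums of weight spaces of $X$ and are defined over $F$.

The array of $(v,v')$ can thus be taken over $\F_2$. Three elements of $\F_2$ with sum zero are not all $1$, so some flattening is singular. By \eqref{flat}, a non-trivial unipotent element $1+z$ of $\SL_6(2)$ fixes $v$ and $v'$.
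\end{proof}

\begin{proposition}
Theorem \ref{new} holds for $\lambda=\lambda_3$ and $n=6$. That is, $b(G)=3,2,1$ for $k=1,2,3$ respectively.
\end{proposition}
\begin{proof}
The lower bounds follow from Lemma \ref{nopair} and Proposition \ref{dict}. Put
\[
u_1=(1,0,0,0),\qquad u_2=(0,I,0,1),\qquad u_3=(\omega,B_2,B_3,0).
\]
Let $k=1$. Both $\tau$ and $\Aut(F)$ fix $u_1$ and $u_2$. If $a\rho(g)$ fixes them, then $g$ preserves $P$, and (F1) and \eqref{levi} give $g=\Diag(g_1,g_1)$ with $a\det g_1=1$. So an element of $N$ fixing $u_1$ and $u_2$ applies some $\sigma$, possibly transposes $X$ and $Y$, and then conjugates both by $g_1$. If it also fixes $u_3$, the first coordinate gives $\sigma=1$, and the element is trivial by Lemma \ref{mats}. Hence $b(N)\leq3$ for $k=1$, and Lemma \ref{rigid} gives $b(N)\leq2$ for $k=2$.

Let $k=3$ and $U=\langle u_1,u_2,u_3\rangle$. If $xu_1+yu_2+zu_3$ is decomposable, then (F2) gives first $z=0$ and then $y=0$. So $\langle u_1\rangle$ is the only decomposable $1$-space in $U$. The wedge product is an alternating form on $U$ with $u_1\wedge u_2\neq0$, so its radical is a $1$-space $\langle u_0\rangle\neq\langle u_1\rangle$. Both $L$ and $\Aut(F)$ preserve decomposability and perpendicularity.

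Choose $v$ so that $\phi_v:K\to U$ is an isomorphism with $\phi_v(1)=u_1$ and $\phi_v(\zeta)=u_0$. If $(a,h,\sigma)$ fixes $v$, then $t\mapsto a^{-1}t^\sigma$ preserves both $F$ and $F\zeta$, by Proposition \ref{dict}. So $a\in F$, and $\langle\sigma\rangle$ preserves $F\zeta$. If $\sigma\neq1$, then $\langle\sigma\rangle$ contains some $t\mapsto t^{p^j}$ with $0<j\leq3e/2$. This would make $q^2+q+1$ divide $p^j-1<q^{3/2}$. So $\sigma=1$, and the element lies in $L$ and fixes $U$ pointwise. It is therefore trivial.
\end{proof}

\subsection{$\lambda=\lambda_4$, with $n=8$}
We build a vector with trivial stabiliser from a pencil in $\wedge^3F^6$. The shape of the pencil is suggested by the correspondence of Bhargava and Ho \cite{BH} between such pencils and genus one curves, although the proof does not use it.

\begin{lemma}\label{cubic}
If $q$ is even, then $x^3+x+b$ is irreducible for some $b\in F$. If $q$ is odd, then $x^3-(x+b)^2$ is irreducible for some $b$ with $F=\F_p(b)$.
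\end{lemma}
\begin{proof}
For even $q$ the map $x\mapsto x^3+x$ is not injective, so it is not surjective. Let $q$ be odd. If $b\neq0$ and $x$ is a root of the cubic, then $t=(x+b)/x$ satisfies $t^2=x$ and $b=\psi(t)$, where $\psi(t)=t^3-t^2$. So we need a generator of the field $F$ outside the image of $\psi$.

Let $n_j$ be the number of elements with exactly $j$ preimages. Then $n_0=n_2+2n_3\geq1$, as $\psi(0)=\psi(1)$. This suffices if $q=p$. In general, $2n_2+6n_3$ counts the affine points with $s\neq t$ on the smooth conic $s^2+st+t^2=s+t$. There are at least $q-3$ of these, so $n_0\geq(q-3)/3$. For $q\geq49$ this exceeds $2q^{1/2}$. For $q=9,25,27$ it exceeds $p-2$, and $0$ and $-2$ are values of $\psi$. In each case some non-value lies in no proper subfield.
\end{proof}

Fix a $3\times3$ matrix $X$ over $F$ such that $\det(xI+X)$ is the cubic in Lemma \ref{cubic}. Let $(\alpha_1,\alpha_2)$ be $(2,2b)$ if $q$ is odd, and $(0,\omega)$ if $q$ is even. In the notation of \S\ref{cube}, we now put
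\[
u_1=(\alpha_1,I,0,0),\qquad u_2=(\alpha_2,X,0,1).
\]

\begin{lemma}\label{pencil}
Let $g\in\GL_6(q)$ and $\sigma\in\Aut(F)$, and suppose $(\wedge^3g)\sigma$ preserves $\langle u_1,u_2\rangle$. Then $\sigma=1$, and $g=\Diag(g_1,g_1)$ with $g_1\in F[X]$.
\end{lemma}
\begin{proof}
There is a quartic form $D$ on $\wedge^3F^6$, with integer coefficients, which is multiplied by $(\det g)^2$ under $g$ and satisfies $D(\alpha,X',0,\beta)=\alpha^2\beta^2+4\beta\det X'$; see \cite[\S5]{SK}. Thus $D(xu_1+yu_2)$ is $4x^3y$ for odd $q$, and $\omega^2y^4$ for even $q$. Our map permutes the zeros of this binary form, respecting multiplicities. So it fixes $\langle u_1\rangle$, and also $\langle u_2\rangle$ if $q$ is odd.

The contraction of $u_1=u_1^\sigma$ by a covector has rank at most $2$ if the covector vanishes on $P$. Otherwise its component in $P\otimes Q$ has rank $2$ and its component in $\wedge^2Q$ is zero, so it has rank at least $4$. Hence $g$ preserves $P$. By (F1) applied to $u_2^\sigma$, we have $g=\Diag(g_1,g_2)$, and \eqref{levi} applied to $u_1$ gives $g_2=tg_1$ with $t\in F^\times$. Up to the factor $\det g_1$, the images of $u_1$ and $u_2$ are
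\[
(\alpha_1,tI,0,0)\quad\text{and}\quad(\alpha_2^\sigma,\ tg_1X^\sigma g_1^{-1},\ 0,\ t^3).
\]
For odd $q$, the first gives $t=1$, so the second equals $u_2$. For even $q$, the second equals $ru_1+t^3u_2$ for some $r$. Comparing traces gives $r=0$. Comparing the coefficients of $x$ in the characteristic polynomials then gives $t^2=t^6$, so again $t=1$. In both cases $\alpha_2^\sigma=\alpha_2$, so $\sigma=1$ and $g_1$ commutes with $X$.
\end{proof}

\begin{proposition}
Theorem \ref{new} holds for $\lambda=\lambda_4$ and $n=8$. That is, $N$ has a regular orbit on $\wedge^4F^8$.
\end{proposition}
\begin{proof}
Write $W=W'\oplus W_4$, with $W'=P\oplus Q$ and $W_4=\langle w_1,w_2\rangle$. By \cite{TZ} there is an invertible symmetric matrix $S$ with $XS$ symmetric. Put
\[
s=u_1\wedge w_1+u_2\wedge w_2,\qquad\kappa=\sum S_{ij}e_i\wedge f_j,\qquad\kappa_4=w_1\wedge w_2.
\]
We show that $v=s+\kappa\wedge\kappa_4$ has trivial stabiliser in $N$.

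Over $\oF$, a change of basis $\Diag(h,h)$ of $W'$ with $\det h=1$ makes $X$ diagonal, with distinct entries $x_1,x_2,x_3$. Since $XS$ remains symmetric, $S$ becomes diagonal too. In the new basis put $W_i=\langle e_i,f_i\rangle$ for $i\leq3$. Then $\kappa=\kappa_1+\kappa_2+\kappa_3$, with $\kappa_i$ spanning $\wedge^2W_i$, and $s\in W_1\wedge W_2\wedge W_3\wedge W_4$. One flattening of $s$ is
\[
\begin{pmatrix}\alpha_1&1&\alpha_2&x_3\\1&0&x_1&0\\1&0&x_2&0\\0&0&0&1\end{pmatrix},
\]
with determinant $\pm(x_1-x_2)$. By symmetry all three flattenings are invertible. Hence, for $i\neq j$, the map $\xi\mapsto s\wedge\xi$ is injective on $W_i\wedge W_j$, and the map $z\mapsto z\cdot s$ is injective on $\Hom(W_i,W_j)$.

Suppose $v\wedge\xi=0$, where $\xi=\sum c_i\kappa_i+\sum_{i<j}\xi_{ij}$ and $\xi_{ij}\in W_i\wedge W_j$. Separate terms by their degrees in the four subspaces. For $\{i,j,l\}=\{1,2,3\}$ with $j<l$, this gives
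\[
s\wedge\xi_{jl}=0,\qquad s\wedge\xi_{i4}+\kappa_i\wedge\kappa_4\wedge\xi_{jl}=0.
\]
So every $\xi_{ij}$ is zero. If $\xi$ is decomposable, it is then a multiple of a single $\kappa_i$, and $v\wedge\kappa_i=0$ only for $i=4$. Thus, up to scalars, $\kappa_4$ is the only non-zero decomposable bivector annihilating $v$.

In the same basis, the Hodge dual $v^*$ is the sum of a tensor $s^*$ with invertible flattenings and non-zero multiples of $\kappa_1\wedge\kappa_2$, $\kappa_1\wedge\kappa_3$ and $\kappa_2\wedge\kappa_3$. If $v^*\wedge\xi=0$, the same argument gives first $\xi_{i4}=0$ and then $\xi_{jl}=0$. But $v^*\wedge\kappa_i\neq0$ for all four values of $i$. So no non-zero decomposable bivector annihilates $v^*$.

By Lemma \ref{norm}, an element of $N$ fixing $v$ therefore has the form $(a,g,\sigma)$ with $gW_4=W_4$. Write $g=\Diag(g',g_4)(1+z)$, where $z\in\Hom(W',W_4)$. Comparing components in $(\wedge^3W')\wedge W_4$ shows that $(\wedge^3g')\sigma$ preserves $\langle u_1,u_2\rangle$. By Lemma \ref{pencil}, $\sigma=1$ and $g'$ acts on $W_1,W_2,W_3$ as scalars $t_1,t_2,t_3$, which are the conjugates of an element of $\F_{q^3}$. It follows that $g_4$ is a scalar $t_4$, with $at_1t_2t_3t_4=1$.

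Finally, compare components in $(\wedge^2W')\wedge\kappa_4$. The restriction $z_i$ of $z$ to $W_i$ contributes a non-zero scalar multiple of $z_i\cdot s\in W_j\wedge W_l\wedge\kappa_4$, and $v$ has no component there. So $z=0$. The terms $\kappa_i\wedge\kappa_4$ give $at_i^2t_4^2=1$. Hence $t_1^2\in F$, and so $t_1=t_2=t_3\in F$. Now $at_1^3t_4=at_1^2t_4^2$ gives $t_1=t_4$. The element is thus a scalar fixing $v$, and is trivial.
\end{proof}

This proves Theorem \ref{new}, and with it Theorem \ref{main}. Corollary \ref{cor1} follows from Table \ref{tab}, Theorem \ref{lee}(iii), Proposition \ref{l2n4} and Lee's bound $b(G)\leq2$ for $(\lambda_3,1,9)$. The first assertion of Corollary \ref{cor2} is read off from the table. The second holds because the proofs of Propositions \ref{l1} and \ref{sym2} exhibit a regular orbit of $N_0$ in both cases.

\begin{thebibliography}{99}
\bibitem{BH} M. Bhargava and W. Ho, Coregular spaces and genus one curves, \emph{Camb. J. Math.} 4 (2016), 1--119.
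\bibitem{BW} P. A. Brooksbank and J. B. Wilson, Computing isometry groups of Hermitian maps, \emph{Trans. Amer. Math. Soc.} 364 (2012), 1975--1996.
\bibitem{BGS} T. C. Burness, R. M. Guralnick and J. Saxl, On base sizes for algebraic groups, \emph{J. Eur. Math. Soc.} 19 (2017), 2269--2341.
\bibitem{FMOW} J. B. Fawcett, J. M\"uller, E. A. O'Brien and R. A. Wilson, Regular orbits of sporadic simple groups, \emph{J. Algebra} 522 (2019), 61--79.
\bibitem{FOS} J. B. Fawcett, E. A. O'Brien and J. Saxl, Regular orbits of symmetric and alternating groups, \emph{J. Algebra} 458 (2016), 21--52.
\bibitem{GG} S. Garibaldi and R. M. Guralnick, Generic stabilizers for simple algebraic groups, arXiv:2105.09486.
\bibitem{Go} D. P. M. Goodwin, Regular orbits of linear groups with an application to the $k(GV)$-problem, 1 and 2, \emph{J. Algebra} 227 (2000), 395--473.
\bibitem{GL} R. M. Guralnick and R. Lawther, Generic stabilizers in actions of simple algebraic groups I: modules and first Grassmannian varieties, arXiv:1904.13375.
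\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.
\bibitem{KP} C. K\"ohler and H. Pahlings, Regular orbits and the $k(GV)$-problem, in \emph{Groups and computation III}, de Gruyter, 2001, 209--228.
\bibitem{KR} B. Kostant and S. Rallis, Orbits and representations associated with symmetric spaces, \emph{Amer. J. Math.} 93 (1971), 753--809.
\bibitem{Lee1} M. Lee, Regular orbits of quasisimple linear groups I, arXiv:1911.05785.
\bibitem{Lee2} M. Lee, Regular orbits of quasisimple linear groups II, \emph{J. Algebra} 586 (2021), 643--717; arXiv:2006.14954.
\bibitem{LL} M. Lee and M. W. Liebeck, Bases for quasisimple linear groups, \emph{Algebra Number Theory} 12 (2018), 1537--1557.
\bibitem{LT} J.-G. Luque and J.-Y. Thibon, Polynomial invariants of four qubits, \emph{Phys. Rev. A} 67 (2003), 042303; arXiv:quant-ph/0212069.
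\bibitem{MT} G. Malle and D. Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge University Press, 2011.
\bibitem{SK} M. Sato and T. Kimura, A classification of irreducible prehomogeneous vector spaces and their relative invariants, \emph{Nagoya Math. J.} 65 (1977), 1--155.
\bibitem{Sch} W. Scharlau, \emph{Quadratic and Hermitian forms}, Springer, 1985.
\bibitem{TZ} O. Taussky and H. Zassenhaus, On the similarity transformation between a matrix and its transpose, \emph{Pacific J. Math.} 9 (1959), 893--896.
\bibitem{Tu} A. Turull, Supersolvable automorphism groups of solvable groups, \emph{Math. Z.} 183 (1983), 47--73.
\end{thebibliography}
\end{document}
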